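# Universality in the three-dimensional random-field Ising model: proofs for strong anisotropy and for weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** That the critical behavior of the $D=3$ random-field Ising model ignores the shape of the field distribution has been inferred from simulations of a few distributions. We prove it in two limits of the nearest-neighbor model on the cubic lattice, for all symmetric distributions with exponentially decaying tails. When the couplings have a large anisotropy $n$, all distributions and all low temperatures give the same finite-size scaling functions and equation of state. Errors are power-law small, and the range of sizes covered grows as a power of $n$. The result includes $T=0$, and we prove that it covers the ferromagnetic transition. For isotropic couplings we prove a similar statement at weak disorder, uniformly in the temperature. The limit of infinite size at fixed anisotropy and disorder remains open.

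---

The random-field Ising model (RFIM) is the standard example of a phase transition dominated by quenched disorder [1]. Its applications rest on universality, because the distribution of the effective fields in a material is seldom known.

Theory gives mixed signals. The renormalization group predicts a single zero-temperature fixed point in $D=3$ [1,2]. In the infinite-range model, however, both the order of the transition [3] and the $T=0$ exponents [4] depend on the distribution. Rigorous work in $D=3$ has established the ordered phase [5,6], but not the behavior at its boundary. Independence of the distribution has been obtained for a single chain at strong coupling [7], and for the weak-disorder limit in $D=2$ [8]. Neither system has a random-field transition.

Experiments rely on the equivalence between the RFIM and diluted antiferromagnets in a field [9]. Numerical tests of this instance of universality have reached opposite conclusions [10].

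The first ground-state simulations suggested distribution-dependent exponents [11]. Fytas and Martín-Mayor [12] traced the differences to scaling corrections. For four distributions and sizes up to $192$, they extrapolated to the common values $\nu=1.38(10)$, $\eta=0.5153(9)$ and $\omega=0.52(11)$. This work and its sequels [13] remain, to our knowledge, the strongest evidence available.

Here we prove universality theorems for the three-dimensional model. They cover the four shapes of Ref. [12], the bimodal one, and infinitely many others. The price is a small parameter, which is either the ratio of the couplings or the disorder strength. The strongly anisotropic RFIM was studied before by Figge, Mostovoy and Knoester [14], who described each chain by a Brownian motion and treated the interchain coupling in mean field. We make no mean-field approximation.

We label the sites by $x=(r,j)$, with $r\in\mathbb Z^2$ and $j\in\mathbb Z$. For spins $S_x=\pm1$ and an integer $n\ge1$, let

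$$
\mathcal H=-\sum_{r,j}S_{r,j}S_{r,j+1}-\frac1n\sum_{\langle r,r'\rangle,j}S_{r,j}S_{r',j}-\sum_x\Big(\frac{\sigma\zeta_x}{\sqrt n}+\frac{f_x}{n}\Big)S_x. \tag{1}
$$

Thus $n=J_\parallel/J_\perp$, and $\sigma$ is the root-mean-square field in units of $\sqrt{J_\parallel J_\perp}$. The model of Ref. [12] has $n=1$ and $f=0$.

The $\zeta_x$ are independent and identically distributed. We call their distribution *admissible* if it is symmetric, has unit variance, and has $\overline{e^{a|\zeta|}}<\infty$ for some $a>0$. The Gaussian, double Gaussian, Poissonian (two-sided exponential) and bimodal shapes are all admissible. An overline is the average over samples and $\langle\cdots\rangle$ is the thermal average. At $T=0$ the latter is any average over ground states.

The lattice is $L\times L\times nL$ and periodic. We identify the site $(r,j)$ with the interval $[j/n,(j+1)/n)$ of chain $r$, so that a configuration is a family of step functions $s_r(z)$. The $L^3$ unit intervals are called *cells*. The deterministic field $f_x$ is the average of a function $f_r(z)$ over the site $x$. For a function $|\phi|\le1$, define

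$$
m_\phi=L^{-3}\sum_r\int_0^L\phi_r(z)s_r(z)\,dz .
$$

This includes the magnetization density and its Fourier modes. The small parameter is

$$
\delta=(n^{-1/2}+T)\ln n . \tag{2}
$$

Except in Theorem 4, we assume $n\ge3$ and $\delta\le1/2$.

Our first result holds sample by sample.

**Theorem 1.** *Consider two models (1) with the same $L$, $\sigma$ and $|f|\le1$. Each has its own admissible distribution, anisotropy and temperature. Let $\delta$ be the larger of their parameters (2). Their samples can be drawn jointly so that, for every $|\phi|\le1$,*

$$
\overline{\langle|m_\phi-m'_\phi|\rangle}\le C\,\delta^{1/2}L^{3/4}. \tag{3}
$$

*The constant depends only on the two distributions and on a compact subinterval of $(0,\infty)$ containing $\sigma$.*

Hence there is a single limit model as $\delta\to0$. We mark its averages with a star.

**Corollary.** *Let $O$ be a product of $p$ modes $m_\phi$, and let $\chi_\phi$ be the derivative of $\overline{\langle m_\phi\rangle}$ with respect to $t$ in the field $f=t\phi$, at $t=0$. There are functions $O_*(\sigma,L)$ and $\chi_{\phi,*}(\sigma,L)$, independent of the distribution, such that*

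$$
\big|\overline{\langle O\rangle}-O_*\big|\le Cp\,\delta^{1/2}L^{3/4},\qquad
|\chi_\phi-\chi_{\phi,*}|\le C\delta^{1/4}L^{15/8}. \tag{4}
$$

*For the second bound we assume that $\zeta$ has a density $\rho$ with finite Fisher information, and that $\rho''$ is a finite measure.*

The extra assumption holds for all four shapes of Ref. [12]. For bimodal fields one uses a finite-field difference quotient, to which the first bound applies.

Equation (4) controls the ingredients of the quotients method [12]. These are the connected and disconnected susceptibilities, the two correlation lengths, and the ratios $U_4$ and $U_{22}$.

To be precise, take $T\le n^{-1/2}$. Let $Y$ be built from finitely many of the averages in (4), at sizes $L$ and $2L$, by arithmetic operations, roots and logarithms. Derivatives in $\sigma$ are taken as difference quotients, with a step that is a power of $1/L$. Suppose that, in the limit model, all denominators and all arguments of roots and logarithms exceed some power of $1/L$ in magnitude, as they do under power-law scaling. The errors (4) are then amplified by at most a power of $L$. So for every $a>0$ there is $c>0$ such that, for large $n$,

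$$
|Y-Y_*|\le n^{-c}L^{-a}\qquad\text{for all }L\le n^c. \tag{5}
$$

In particular, suppose that an effective exponent behaves as $y+bL^{-\omega}+\dots$ at the crossing points of the limit model. At those points, every distribution then follows the same expansion, with the same $y$, $\omega$ and $b$. It does so over a number of size doublings proportional to $\ln n$.

The second result has no restriction on size. Let $-F(\sigma,H)$ be the infinite-volume free energy per cell in the uniform field $f=H$, omitting the constant $-n$ of the aligned chains. Let $M=\partial_HF$ be the magnetization, taking either one-sided derivative.

**Theorem 2.** *There is a function $F_*$, independent of the distribution, such that $|F-F_*|\le C\delta$ for $|H|\le1$. For $0<t\le1-|H|$,*

$$
M_*(\sigma,H-t)-C\delta/t\le M(\sigma,H)\le M_*(\sigma,H+t)+C\delta/t. \tag{6}
$$

*In particular, for every $\sigma>0$, $M(\sigma,\delta^{1/2})$ tends to the spontaneous magnetization $M_*(\sigma,0^+)$ as $\delta\to0$.*

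These statements concern critical behavior only if the transition stays at $\sigma$ of order one when $n$ grows. It does. Set $T=0$ and $f=0$, and take a box of $(2\ell+1)^3$ cells around the origin. Let $\pi_\ell$ be the probability that the ground states with plus and minus boundary conditions differ at the origin. In case of degeneracy we take the pointwise largest ground state.

**Theorem 3.** *There are absolute constants $0<\sigma_-<\sigma_+<\infty$ such that, for every admissible distribution:*

*(a) if $0<\sigma\le\sigma_-$ and $n$ is large, then $\pi_\ell\ge1/2$ for all $\ell$;*

*(b) if $\sigma\ge\sigma_+$ and $n$ is large (depending on $\sigma$), then $\pi_\ell\le Ce^{-c\ell}$ with absolute constants.*

*Moreover, $M_*(\sigma,0^+)\ge1/2$ in case (a), and $M_*(\sigma,0^+)=0$ in case (b).*

Finally, we turn to isotropic couplings, $n=1$, with $f=0$ and $T>0$. Write $\langle\cdots\rangle_0$ for the pure Ising average at the same $T$ and $L$, and put

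$$
\lambda=\sigma/T,\qquad \mathcal N=\Big(\sum_{x,y}\langle S_xS_y\rangle_0^2\Big)^{1/2},\qquad g=\lambda^2\mathcal N .
$$

The variable $g$ measures the effective disorder at size $L$. Indeed, the overlap $\sum_xS^1_xS^2_x$ of two replicas has standard deviation $\mathcal N$ in the pure model, and to lowest order in $\lambda$ the fields shift its mean by $g\mathcal N$.

**Theorem 4.** *Let $P$ and $P'$ be admissible, and let $O$ be any function of $p$ replicas with $|O|\le1$. There are $C$ and $\lambda_0>0$, depending only on $P$, $P'$ and $p$, such that for all $T$, all $L$ and all $\lambda\le\lambda_0$,*

$$
\Big|\overline{\langle O\rangle}^{\,P}-\overline{\langle O\rangle}^{\,P'}\Big|\le C\lambda^2\,(g+g^{3/2}). \tag{7}
$$

The proofs are in the Appendices. We add some remarks.

- Theorem 3 places the transition at a field strength of order $\sqrt{J_\parallel J_\perp}$. Theorem 1 is uniform on $[\sigma_-,\sigma_+]$, so it applies at the transition wherever that lies.

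- At $T=0$, the bound (3) is small for $L\ll n^{1/3}(\ln n)^{-2/3}$. Here $L$ counts Imry–Ma lengths of a chain, and neighboring cells are coupled with strength one. Large $L$ is therefore the three-dimensional, disorder-dominated regime.

- Temperature drops out together with the shape of the distribution. Every $T=o(1/\ln n)$ leads to the same zero-temperature limit.

- Gaussian, Poissonian and bimodal fields behave differently in the infinite-range limit [3,4]. In the limit studied here they cannot be told apart.

- In the isotropic model, the variance of the fields acts at order $g$. By (7), their shape stays invisible up to $g\ll\lambda^{-4/3}$, far beyond the crossover from pure behavior at $g\sim1$.

What is still missing? The full claim of Ref. [12] concerns $L\to\infty$ at $n=1$ and $T=0$, and we have not proved it. Our range of sizes is unbounded only as the small parameter vanishes. Anisotropy is not expected to change the universality class, but that is not a theorem. We have also not shown that the transition of the limit model is unique or continuous, or that its exponents exist, and we give no new numerical values.

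To summarize, the strongly anisotropic three-dimensional RFIM has one limit for all admissible distributions, and this limit contains the ferromagnetic transition. Whatever critical exponents and scaling corrections it has, every distribution displays them over a diverging range of sizes. At weak disorder, the isotropic model likewise depends on the distribution only through its variance, up to the error (7).

## Appendix A: The field energy of a cell

Let $X_c(z)$, $0\le z\le1$, interpolate linearly the partial sums of $\zeta_x/\sqrt n$ in the cell $c$. Constants $C$ and $c$ may change from line to line.

**Lemma 1.** *Let $0<\kappa\le1$. There are independent, identically distributed $V_c\ge0$ such that every lattice function $|v|\le1$ with $W$ jumps inside $c$ obeys*

$$
\Big|\int v\,dX_c\Big|\le V_c+2\kappa(W+1). \tag{A1}
$$

*For large $n$ we have $\overline{e^{aV_c}}\le2$, with $a>0$ depending only on $\kappa$.*

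*Proof.* Let $\tau_0=0$, and let $\tau_{i+1}$ be the first lattice point after $\tau_i$ at which $|X_c-X_c(\tau_i)|\ge\kappa$. Let $Z$ equal $X_c(\tau_i)$ on $[\tau_i,\tau_{i+1})$, and let $V_c$ be its total variation on $[0,1]$. At lattice points $|X_c-Z|<\kappa$. Summing over the $W+1$ intervals on which $v$ is constant gives (A1).

We have $V_c\le2\kappa N+U$, where $N$ counts the jumps of $Z$, and $U$ is the sum of those $|\zeta_x|/\sqrt n$ that exceed $\kappa$.

Continue the walk beyond the cell. The gaps $\tau_{i+1}-\tau_i$ are independent, and by Kolmogorov's inequality each exceeds $\kappa^2/2$ with probability at least $1/2$. At most $2/\kappa^2$ such gaps fit in the cell. Hence $N$ has an exponential tail that depends only on $\kappa$. Also,

$$
\overline{e^U}\le\Big(1+\overline{e^{|\zeta|/\sqrt n}\mathbf 1_{|\zeta|>\kappa\sqrt n}}\Big)^n\to1 .
$$

The Cauchy–Schwarz and Jensen inequalities finish the proof. ∎

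## Appendix B: Comparison of two models

Call a broken bond along a chain a *wall*. Let $W$ be the number of walls, and $W_c$ the number in the interior of $c$. Up to a constant, (1) reads

$$
E(s)=2W(s)-\sum_{\langle r,r'\rangle}\int s_rs_{r'}\,dz-\sum_r\int f_rs_r\,dz-\sigma\sum_c\int s\,dX_c .
$$

Let $\Phi=T\ln\sum_se^{-E(s)/T}$, with $\Phi=-\min E$ at $T=0$. Choose $\kappa$ so that $\sigma\kappa\le1/4$ on the given interval of $\sigma$. Then (A1) gives

$$
\sigma\Big|\int s\,dX_c\Big|\le\sigma V_c+\tfrac12(W_c+1). \tag{B1}
$$

We use the Komlós–Major–Tusnády theorem [15]. It states that admissible variables can be coupled to a Brownian motion $B$ so that

$$
\mathrm{Prob}\Big[\max_{j\le n}\Big|\sum_{i\le j}\zeta_i-B(j)\Big|>C\ln n+y\Big]\le Ce^{-cy}.
$$

Rescale this coupling to a unit cell. Attach both models to the same Brownian motion, independently in each cell. With $n_1=\min(n,n')$, put

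$$
D_c=\sup_{|z-z'|\le1/n_1}|X_c(z)-X'_c(z')| .
$$

Call $c$ *bad* if $D_c>C_1n_1^{-1/2}\ln n_1$. For large $C_1$, the theorem and the Gaussian tails of Brownian increments show that this has probability at most $C/n_1^2$.

**Lemma 2.** *There is a random variable $\Delta$, with $\overline\Delta\le C\delta L^3$, such that $|\Phi-\Phi'|\le\Delta$ simultaneously for all $|f|\le2$.*

*Proof.* Put $K_c=1+V_c+V'_c$. By symmetry, it suffices to bound $\Phi'-\Phi$ from above. We remove the temperature, then the bad cells, and then change lattice.

Let $t=T'\ln n'\le1/2$, and let $s$ maximize $-E'+tW$. Summing over the configurations of each chain,

$$
\sum_{\tilde s}(n')^{-W(\tilde s)}\le\big[2(1+1/n')^{n'L}\big]^{L^2}\le e^{2L^3}.
$$

Therefore

$$
\Phi'\le-E'(s)+tW(s)+2T'L^3. \tag{B2}
$$

By (B1), $-E'(s)+tW(s)\le-W(s)+C\sum_cK_c$. The all-plus configuration shows that the left side is at least $-C\sum_cK_c$. Hence $W(s)\le C\sum_cK_c$.

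Next, set $s=+1$ on every bad cell and call the result $s^1$. In such a cell we gain $2W_c$ from the walls removed. By (B1), we lose at most $W_c/2+CK_c$ in all other terms. Thus

$$
E'(s^1)\le E'(s)+C\sum_{c\ \rm bad}K_c,\qquad W(s^1)\le C\sum_cK_c .
$$

Finally, move each wall of $s^1$ from $z$ to $\lceil nz\rceil/n$, cancelling coinciding walls in pairs. This gives a configuration $s^2$ of the unprimed lattice, with no more walls than $s^1$.

The transverse and $f$ terms change by at most $CW(s^1)/n$. In a good cell the two random-field terms differ by at most $\sigma(4W_c+1)D_c$. In a bad cell both configurations are constant, and these terms differ by at most $CK_c$. Combining these bounds with (B2) and $\Phi\ge-E(s^2)$, we obtain

$$
\Phi'-\Phi\le\Delta:=C\sum_cK_c\,(\delta+\mathbf 1_{c\ \rm bad}).
$$

The second moment of $K_c$ is bounded, so the Cauchy–Schwarz inequality gives $\overline\Delta\le C\delta L^3$. ∎

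*Proof of Theorem 1.* We may assume that the primed model is Gaussian and at $T'=0$. The general case follows by attaching such a model, of anisotropy $\max(n,n')$, to the same Brownian motions and using the triangle inequality.

Write $\Phi(t)$ for $\Phi$ in the field $f+t\phi$. For $0<t\le1$ put

$$
a_\pm=\pm\frac{\Phi(\pm t)-\Phi(0)}{tL^3},
$$

and define $a'_\pm$ in the same way. Lemma 2 gives $|a_\pm-a'_\pm|\le2\Delta/(tL^3)$.

Ground states obey $a'_-\le m'_\phi\le a'_+$, and likewise in the unprimed model if $T=0$. If $T>0$, then $\langle e^{\pm tL^3(m_\phi-a_\pm)/T}\rangle=1$. Since $\max(y,0)\le e^y$, the mean distance from $m_\phi$ to $[a_-,a_+]$ is at most $2T/(tL^3)$. In both cases,

$$
\langle|m_\phi-m'_\phi|\rangle\le a'_+-a'_-+\frac{2\Delta+2T}{tL^3}. \tag{B3}
$$

Let $u(\tau)=\overline{m'_\phi}$ in the field $f+\tau\phi$. This field shifts each Gaussian variable by $\tau\phi_x/(\sigma\sqrt{n'})$. Differentiating the density,

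$$
|\dot u|=\frac1{\sigma\sqrt{n'}}\Big|\overline{m'_\phi\sum_x\phi_x\zeta'_x}\Big|\le\frac{L^{3/2}}\sigma . \tag{B4}
$$

Therefore

$$
\overline{a'_+-a'_-}=\frac1t\int_0^t[u(\tau)-u(-\tau)]\,d\tau\le\frac{tL^{3/2}}\sigma .
$$

Average (B3) and take $t=\delta^{1/2}L^{-3/4}$. ∎

*Proof of the Corollary.* By (3), the Gaussian averages at $T=0$ form a Cauchy sequence in $n$. Their limit is $O_*$, and (3) gives the first bound in (4).

Now let $u(t)=\overline{\langle m_\phi\rangle}$ in the field $t\phi$, and differentiate the product density twice. With $\psi=\rho'/\rho$, the terms that involve two different sites give

$$
\frac1{\sigma^2n}\overline{\langle m_\phi\rangle\sum_{x\ne y}\phi_x\phi_y\psi(\zeta_x)\psi(\zeta_y)} .
$$

The sum has root mean square at most $\sqrt2\,nL^3\overline{\psi^2}$. The single-site terms total at most $L^3\|\rho''\|/\sigma^2$, where $\|\rho''\|$ is the total variation. A nonsmooth $\rho$ is first smoothed by convolution, which increases neither bound.

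Thus $\dot u$ has Lipschitz constant $CL^3$, and the same holds for the limit $u_*$. It follows that

$$
|\dot u(0)-\dot u_*(0)|\le C\delta^{1/2}L^{3/4}/t+CL^3t .
$$

Take $t=\delta^{1/4}L^{-9/8}$. ∎

*Proof of Theorem 2.* Cutting the bonds across a face of a cell changes $\Phi$ by at most one. Hence $F=\lim\overline\Phi/L^3$ exists and is independent of the boundary conditions. Lemma 2 gives $|F-F'|\le C\delta$, so the limit $F_*$ exists. By convexity in $H$,

$$
M(H)\le\frac{F(H+t)-F(H)}t\le M_*(H+t)+\frac{C\delta}t .
$$

The lower bound is obtained in the same way. For the last assertion, take $H=2t=\delta^{1/2}$. ∎

## Appendix C: The ordered phase

We follow Ding and Zhuang [6] in flipping spins and fields together, and we use the coarse-graining of Fisher, Fröhlich and Spencer [16]. To obtain bounds uniform in $n$, we flip the spins on a microscopic set but the fields on whole cells. Here $\kappa=1$, $\sigma\le1/4$, and all constants are absolute.

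*The contour.* Let $S$ be a ground state in a box with plus boundary conditions. Setting a cell to $+1$ cannot lower the energy. By (A1), this gives $2W_c\le12+2\sigma[V_c+2(W_c+1)]$, so

$$
W_c\le13+V_c . \tag{C1}
$$

Suppose that $S_0=-1$. Let $\Gamma$ be the minus cluster of the origin, with its holes filled. All bonds leaving $\Gamma$ are broken. Let $|\partial\Gamma|\ge2$ be the sum of their couplings, and put $k=\lceil|\partial\Gamma|\rceil$.

Let $A$ be the set of cells that meet $\Gamma$. Let $Q$ be the set of cells that contain a site of $\Gamma$ with a neighbor outside $\Gamma$.

At most $k$ cells are partly filled by $\Gamma$, since each contains a boundary bond of coupling one. At most $k$ faces separate a full cell from an empty one. Hence $|Q|\le Ck$. Every boundary face of $A$ belongs to a cell of $Q$, so $|\partial A|\le Ck$.

For a finite connected subset of $\mathbb Z^3$ with connected complement, the inner boundary is connected when diagonal steps are allowed [17]. So $Q$ is connected in this sense. It surrounds the origin, and thus lies within distance $Ck$ of it.

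Let $\zeta^A$ be the sample with the fields in $A$ reversed, and put $\Delta_A=\Phi(\zeta^A)-\Phi(\zeta)$. As a trial state for $\zeta^A$, take $S$ reversed on $\Gamma$. The exchange energy drops by $2|\partial\Gamma|$. The field energy changes only on $A\setminus\Gamma$. Inside a cell, $S\mathbf 1_{A\setminus\Gamma}$ jumps only at walls of $S$. By (A1) and (C1),

$$
\Delta_A\ge\tfrac43k-C\sigma\sum_{c\in Q}(1+V_c). \tag{C2}
$$

There are at most $e^{Ck}$ possible sets $Q$. By Lemma 1, the probability that the subtracted term exceeds $k/3$ for some $k$ and $Q$ is at most $\sum_ke^{Ck-ck/\sigma}$. This is below $1/8$ for small $\sigma$. It remains to bound the probability that $\Delta_A\ge k$ for some $k$ and some possible $A$.

*Increments.* For deterministic sets, $\Delta_A-\Delta_{A'}$ has the law of $\Delta_G$, where $G=A\triangle A'$. Condition on all $|\zeta_x|$ and on the signs outside $G$. Then $\Delta_G$ is an odd function of the remaining signs, so it has mean zero. Revealing these signs one at a time gives symmetric martingale increments of size at most $2\sigma|\zeta_x|/\sqrt n$. For bounded $u$ and large $n$, it follows that

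$$
\overline{e^{u\Delta_G}}\le\Big[\overline{\cosh(2u\sigma\zeta/\sqrt n)}\Big]^{n|G|}\le e^{4u^2\sigma^2|G|}. \tag{C3}
$$

*Coarse-graining.* Let $A_j$ be the union of the dyadic cubes of side $2^j$ that are more than half filled by $A$. In a box $\mathcal B$ with sides comparable to $2^j$, the isoperimetric inequality reads

$$
\min(|A\cap\mathcal B|,|\mathcal B\setminus A|)\le C2^j|\partial A\cap\mathcal B| .
$$

Applied to cubes of side $2^{j+1}$, it gives $|A_j\triangle A_{j+1}|\le C2^jk$. Applied to pairs of adjacent cubes of side $2^j$, it shows that $A_j$ has $N_j\le Ck4^{-j}$ boundary faces of side $2^j$. In particular, $A_j$ is empty once $4^j>Ck$.

Each such face has a cell of $Q$ in one of its two cubes. List these cells along a tour of a spanning tree of $Q$. Starting from the origin, the $N_j$ displacement vectors have total length at most $Ck$. The faces can therefore be chosen in at most $C^{N_j}\binom{Ck+3N_j}{3N_j}$ ways, and they determine $A_j$. So for given $k$ there are at most $\exp[Ck(j+1)4^{-j}]$ possible pairs $(A_j,A_{j+1})$.

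*Summation.* If $\Delta_A\ge k$, then for some $j$ with $4^j\le Ck$,

$$
\Delta_{A_j}-\Delta_{A_{j+1}}\ge k2^{-j/4}/8 .
$$

Apply (C3) with $u=u_02^{-5j/4}$ and sum over the possible pairs. For given $k$ and $j$, the probability is at most

$$
\exp\big[-(u_0/8-Cu_0^2\sigma^2-C)\,k2^{-3j/2}\big].
$$

Here $k2^{-3j/2}\ge ck^{1/4}$. Choose first $u_0$ large and then $\sigma_-$ small. The sum over $j$ and $k$ is then below $1/8$.

Hence, with probability at least $3/4$, every plus ground state has $S_0=+1$. The symmetric statement holds for minus boundary conditions, so $\pi_\ell\ge1/2$.

The argument applies to every site of every box. The mean magnetization with plus boundary conditions is thus at least $1/2$, and $F(H)-F(0)\ge H/2$ for $H>0$. This inequality passes to $F_*$, which completes case (a) of Theorem 3. ∎

## Appendix D: The paramagnetic phase

*Reduction to percolation.* Ground states of a ferromagnet are monotone in the fields and in the boundary conditions. Compare the largest ground states for plus and minus boundary conditions. Every cluster on which they disagree must touch the boundary. Otherwise, both would be the largest minimizer on that cluster with the same surrounding spins.

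Fix a large number $R$, and divide the chains into blocks of $b=\lceil Rn/\sigma^2\rceil$ sites. For a given block, consider the segment formed by it and its two neighbors along the chain. Let $s^+$ be the largest minimizer on the segment when all adjacent spins are $+1$. Let $s^-$ be the smallest one when all are $-1$. Let $U$ be the set of sites of the middle block where $s^+\ne s^-$. Any two ground states of a region containing the segment agree on the block outside $U$.

Call a block *open* if $U$ fills it, or if $U$ shares a coordinate $j$ with the set $U$ of a transversally adjacent block. A path of disagreement can change chain only between open blocks, and it cannot run through a closed block. So disagreement at the origin requires a connected path of open blocks from near the origin to near the boundary.

Openness has a fixed finite range of dependence. By counting paths, there is an absolute $p_0>0$ such that $\mathrm{Prob}[\text{open}]<p_0$ implies exponential decay. If $R\le\sigma^2$, then $b\le2n$, and we get $\pi_\ell\le Ce^{-c\ell}$.

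*Open blocks are rare.* Suppose that no $\sigma_+$ makes $\mathrm{Prob}[\text{open}]<p_0$ for all $\sigma\ge\sigma_+$, all admissible distributions and all large $n$. We can then choose a sequence of models with $\mathrm{Prob}[\text{open}]\ge p_0$, $\sigma\to\infty$, and $n$ growing as fast as we wish.

Map the segment onto $[0,3R]$. By Donsker's theorem and Skorokhod's representation, we may assume that the partial sums $Y$ of the fields converge uniformly, almost surely, to a Brownian motion $B$. The transverse neighbors exert a field $\gamma=4b/(nR)$ per unit length, which tends to zero.

The limiting energies are

$$
e^\pm(s)=2W^\pm(s)-\int s\,dB ,
$$

where $W^\pm$ includes mismatches with the boundary spins at the two ends.

Each has almost surely at most one minimizer. Indeed, for a rational interval $I$, the function $t\mapsto\inf_s[e^\pm(s)-t\int_Is]$ is concave. By Fubini's theorem it is almost surely differentiable at almost every $t$. By the Cameron–Martin theorem the same holds at $t=0$. All minimizers then have the same $\int_Is$ for every such $I$.

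Consecutive walls of $s^\pm$, at $z<z'$, obey

$$
|Y(z')-Y(z)|+\gamma(z'-z)\ge2,
$$

since otherwise removing both would lower the energy. By uniform continuity of $B$, the walls stay a positive distance apart. Their number is therefore bounded, and along subsequences their positions converge. Any such limit minimizes $e^\pm$, because every step function can be approximated on the lattice with converging energy. By uniqueness, the walls of $s^\pm$ converge to those of the minimizers $s^\pm_\infty$, and $s^-_\infty\le s^+_\infty$.

Let $\mathcal E$ be the event that $B$ increases by more than $2$ on a subinterval of $(0,R)$, and also on a subinterval of $(2R,3R)$. Its probability tends to one as $R\to\infty$.

On $\mathcal E$, the function $s^-_\infty$ cannot equal $-1$ throughout either subinterval, since reversing it there would lower the energy. So each subinterval has a part on which both minimizers equal $+1$. Between these two parts they solve the same problem, and by uniqueness they coincide. Consequently $U$ shrinks to a subset of the finite set of walls of $s^+_\infty$.

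These walls are local extrema of $B$, and a fixed point is almost surely not a local extremum. The wall sets of independent chains are thus almost surely disjoint. Considering the block and its four transverse neighbors,

$$
\limsup\mathrm{Prob}[\text{open}]\le5\,(1-\mathrm{Prob}[\mathcal E]).
$$

For large $R$ this is below $p_0$, a contradiction. Enlarging $\sigma_+$ so that $\sigma_+^2\ge R$, we obtain the decay of $\pi_\ell$.

*The limit model.* Take Gaussian fields. By monotonicity, $M(\sigma,H)$ is at most the mean spin at the origin of the box with plus boundary conditions. At $H=0$ this mean equals $\pi_\ell$, by symmetry. Its $H$-derivative is bounded as in (B4). Hence, for $H>0$ and uniformly in large $n$,

$$
F(H)-F(0)\le H\big(Ce^{-c\ell}+CH\ell^{3/2}\big).
$$

Let $n\to\infty$, then $H\to0$, and then $\ell\to\infty$. This gives $M_*(\sigma,0^+)=0$ and completes Theorem 3. ∎

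## Appendix E: The isotropic model

We use Lindeberg's replacement method, which was applied to the planar RFIM in Ref. [8]. To control its error we use the inequality of Ding, Song and Sun [18]. Together with the FKG inequality, it states that for arbitrary external fields

$$
0\le\mathsf C_{xy}:=\langle S_xS_y\rangle-\langle S_x\rangle\langle S_y\rangle\le\langle S_xS_y\rangle_0 . \tag{E1}
$$

Draw the $\zeta_x$ independently from $\tau P+(1-\tau)P'$, and put $b_x=\lambda\zeta_x$ and $\mu_x=\langle S_x\rangle$. By symmetry $\overline{\mu_x}=0$. Since $\partial\mu_x/\partial b_y=\mathsf C_{xy}$, the Efron–Stein inequality and (E1) give

$$
\sum_x\overline{\mu_x^2}\le\lambda^2\mathcal N^2 . \tag{E2}
$$

Adding $u$ to $b_x$ multiplies the normalized weight of each replica by $1+y\,(S_x-\mu_x)$, where

$$
y(u,\mu)=\frac{\sinh u}{\cosh u+\mu\sinh u}.
$$

It therefore changes $\langle O\rangle$ by $\sum_{I\ne\emptyset}y^{|I|}c_{I,x}$. Here $I$ runs over sets of replicas, and

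$$
c_{I,x}=\Big\langle O\prod_{a\in I}(S^a_x-\mu_x)\Big\rangle .
$$

Differentiating the product measure, we obtain the exact formula

$$
\frac d{d\tau}\overline{\langle O\rangle}=\sum_x\sum_{I\neq\emptyset}\overline{c_{I,x}\int y(\lambda\zeta-b_x,\mu_x)^{|I|}\,d(P-P')(\zeta)} . \tag{E3}
$$

The first three moments of $P$ and $P'$ agree, so only the fourth-order Taylor remainder in $\lambda\zeta$ contributes. The denominator of $y$ is at least $e^{-|u|}$. Thus all derivatives of $y^{|I|}$ up to fifth order are bounded by $Ce^{C|u|}$. For small $\lambda$, the integral in (E3) is then at most $C\lambda^4w_x$, with $w_x=e^{C|b_x|}$ and $\overline{w_x^4}\le C$.

For $|I|=1$ there is a further gain. Since $y(-u,-\mu)=-y(u,\mu)$, the derivative $\partial_u^4y$ vanishes at $u=\mu=0$. The integral is then at most $C\lambda^4v_x$, with

$$
v_x=w_x(\lambda+|b_x|+|\mu_x|).
$$

The value of $\mu_x$ at $b_x=0$ is independent of $b_x$ and lies within $|b_x|$ of $\mu_x$. Hence $\overline{v_x^2}\le C(\lambda^2+\overline{\mu_x^2})$. By (E2) and $L^3\le\mathcal N^2$, we get $\sum_x\overline{v_x^2}\le C\lambda^2\mathcal N^2$.

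It remains to sum over $x$. For any weights $\alpha_x\ge0$, the Cauchy–Schwarz inequality in the thermal average gives

$$
\sum_x\alpha_x|c_{I,x}|\le\Big(\sum_{x,y}\alpha_x\alpha_y\,\mathsf C_{xy}^{|I|}\Big)^{1/2}.
$$

For $|I|\ge2$, take $\alpha=w$. By (E1), the sample average of the right side is at most $C\mathcal N$.

For $|I|=1$, take $\alpha=v$. By (E1), the operator norm of $\mathsf C$ is at most $\mathcal N$, so the sample average is at most $C\lambda\mathcal N^{3/2}$.

Thus (E3) is bounded in absolute value by

$$
C(\lambda^4\mathcal N+\lambda^5\mathcal N^{3/2})=C\lambda^2(g+g^{3/2}).
$$

Integration over $0\le\tau\le1$ proves Theorem 4. ∎
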